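# Approximate Descent from Response Data and Critical Residues at a Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A comparison map with four small defects forces a reduced system to reproduce the response of the full system. We prove a converse for reciprocal systems. A normalised response error $\eta$ at all frequencies yields a comparison map with defects of order $\sqrt\eta$. The constant is absolute and the exponent is optimal. For one source channel the worst defect has exact order $\eta\sqrt{N(\eta)}$, where $N(\eta)$ is the covering number of the spectrum. We also carry the defects to a critical residue without an invertible comparison map, a simple eigenvalue or a spectral gap. The resulting error has optimal order for every threshold profile. A continuum of cumulative weight $t^\alpha$ with $\alpha<2$ turns a defect $\epsilon$ into a residue error of order $\epsilon^{2\alpha/(2+\alpha)}$.

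**Keywords:** Coarse-graining; Linear response; State-space realisation; Herglotz functions; Spectral thresholds

## 1 Introduction

A reduced model can be judged by its internal variables or by its measured response. The first test asks for a map from full states to coarse states that respects the equations. The second uses only sources and outputs. A model could conceivably pass the second test while its states bear no relation to those of the full system. The physical question is how far the two tests can differ.

Guo [1] proves one implication. His Theorem 4.1 expresses the response difference through the defects of a comparison map in the update, source, readout and direct term. His Proposition 4.2 transfers these defects to a pole and its residue. That step needs a comparison map invertible on an invariant subspace and an isolated simple eigenvalue. His contour estimate allows noninvertible maps but still needs meromorphic responses. A continuum reaching the critical point is excluded from both estimates. Michel and Siegle [2] prove related forward bounds for aggregated Markov chains.

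We establish the reverse implication for reciprocal systems. Theorem 2.1 constructs a comparison map from the response error for any number of source channels. Theorem 2.2 determines the exact worst-case order for one channel on every compact spectral set. With $N$ poles the two tests agree up to a factor of order $\sqrt N$.

At zero error this is the state-space isomorphism theorem of realisation theory [3, 4]. The robust versions of Oymak and Ozay [5] and of Tsiamis and Pappas [6] recover a similarity from finitely many input–output coefficients. They require an error below the least nonzero Hankel singular value. That value degenerates when poles approach each other or a residue becomes small. We use all frequencies and allow a noninvertible map, and no such quantity enters. Bessonov and Gubkin [7] obtain uniform two-sided estimates in a different inverse problem, for Dirac potentials and their Schur functions.

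We also remove the invertibility, simplicity and isolation hypotheses from the reciprocal residue comparison. Theorem 3.2 bounds the coarse weight near a critical point, and Theorem 3.3 shows that its order cannot be improved for any given full system. With a spectral gap the rate is the linear one of Davis and Kahan [8]. Threshold expansions such as [9] describe a fixed perturbation under regularity assumptions on the resolvent. Our estimate is uniform over all defects of a given norm.

Several tools come from earlier work. The gluing argument adapts weighted Cauchy formulae [10] and the use of differentiated orthogonal projections in the corona problem [11]. The extremal example uses the Ahlfors function of a real set [12]. The balance between window width and operator error is familiar from regularisation theory [13].

The results concern self-adjoint state operators with affine frequency dependence. They do not cover the general Banach-space families of [1]. Section 4.2 shows that the converse fails without reciprocity.

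## 2 Reciprocal responses, defects, and approximate descent

### 2.1 The defect matrix and the response error

A reciprocal system consists of a bounded self-adjoint operator $H$ on a complex Hilbert space $\mathcal X$, a bounded source map $S:\mathcal J\to\mathcal X$, and a bounded self-adjoint direct term $D$ on the Hilbert space $\mathcal J$. In the notation of [1] its update is $B=I-H-z$ and its readout is $R=S^*$. The response is

$$
\mathscr C(z)=D+S^*G(z)S=D+\int\frac{d\rho(s)}{s+z},\qquad G(z)=(H+z)^{-1}.
\tag{2.1}
$$

Here $\rho(\cdot)=S^*1_{(\cdot)}(H)S$ is the visible spectral measure. An isolated atom at $s$ is the residue at $z=-s$. Bars denote a coarse system with state space $\mathcal Y$ and the same source space. A star denotes the adjoint or the complex conjugate.

A bounded map $C:\mathcal X\to\mathcal Y$ has the defect matrix

$$
\mathcal E(C)=\begin{pmatrix}E_B&E_S\\E_R&E_D\end{pmatrix}
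=\begin{pmatrix}CH-\bar HC&\bar S-CS\\ \bar S^*C-S^*&\bar D-D\end{pmatrix}.
$$

The block norms are $e_B,e_S,e_R,e_D$. The identity of [1] reads

$$
\Delta(z):=\bar{\mathscr C}(z)-\mathscr C(z)=\mathbf u(z)\,\mathcal E(C)\,\mathbf v(z),\qquad
\mathbf u=(\bar S^*\bar G,\ I),\quad \mathbf v=\binom{GS}{I}.
\tag{2.2}
$$

It follows from $E_B=C(H+z)-(\bar H+z)C$ and does not use self-adjointness of $H$ or $\bar H$.

The two Gram operators can be read from the responses:

$$
K=\mathbf v^*\mathbf v=I-\frac{\operatorname{Im}\mathscr C(z)}{\operatorname{Im}z},\qquad
\bar K=\mathbf u\mathbf u^*=I-\frac{\operatorname{Im}\bar{\mathscr C}(z)}{\operatorname{Im}z}.
\tag{2.3}
$$

Define the normalised response error and the least defect by

$$
\eta=\sup_{z\notin\mathbb R}\big\|\bar K^{-1/2}\Delta K^{-1/2}\big\|,\qquad
\epsilon_*=\inf_C\|\mathcal E(C)\|.
\tag{2.4}
$$

Equation (2.2) gives $\eta\le\epsilon_*$. The left side involves only input–output data. The right side measures the best approximate descent.

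### 2.2 Descent from the response

In this subsection we choose units in which $H,\bar H,S,\bar S$ have norm at most one. Let $E\subset[-1,1]$ be a nonempty compact set containing the supports of $\rho$ and $\bar\rho$. Let $N_E(r)$ be the least number of closed intervals of length $r$ that cover $E$. The letter $c$ denotes absolute constants.

**Theorem 2.1 (Converse of the four-defect bound).** Let $0<h\le1$ and $\eta\le h$. For state and source spaces of any dimension,

$$
\epsilon_*\le c\,h\sum_{k\ge0,\ 2^kh\le1}\sqrt{N_E(2^kh)}.
\tag{2.5}
$$

In particular every pair of reciprocal systems with $\eta\le1$ satisfies

$$
\eta\le\epsilon_*\le c\sqrt\eta .
\tag{2.6}
$$

The proof is given in Appendix A.1. At each frequency some matrix of norm at most $\eta$ accounts for the response difference. These matrices are glued into a single matrix independent of frequency. A Sylvester equation then produces the comparison map. Equation (2.6) follows from (2.5) because $N_E(r)\le3/r$ for $r\le1$.

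For one channel the sum over scales can be replaced by its first term.

**Theorem 2.2 (Exact order for one source channel).** Let $\mathcal J=\mathbb C$ and $h>0$.

(i) If $\eta\le h$ then $\epsilon_*\le c\,h\sqrt{N_E(h)}$.

(ii) For every $E$ and $h$ there are two systems with visible spectra in $E$ such that $\eta\le h$ and $\epsilon_*\ge\frac1{48}h\sqrt{N_E(h)}$.

Part (i) is proved in Appendix A.4 and part (ii) in Section 4.1. If the two responses have $N$ distinct poles in total, then

$$
\eta\le\epsilon_*\le c\sqrt N\,\eta .
$$

The poles may be arbitrarily close and their residues arbitrarily small. Part (ii) shows that $\sqrt N$ is necessary. With $E=[-1,1]$ it shows that the exponent in (2.6) is optimal.

Adding uncoupled channels preserves the lower bound. Thus (2.5) has the exact order for any number of channels whenever $N_E(r)\asymp r^{-p}$ with $p>0$.

## 3 Irreversible comparison, thresholds, and visible residues

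No normalisation of $H$ or $S$ is needed in this section.

### 3.1 Enlargement by invisible states

An irreversible comparison becomes an ordinary perturbation once invisible states are added. The proof uses the standard off-diagonal dilation of $C$.

**Proposition 3.1 (Unitary comparison).** Put $\mathbb H=H\oplus\bar H$ and $\mathbb S=\binom S0$. For every bounded $C$ there are a self-adjoint $V$ and a source map $\mathbb S'$ such that $(\mathbb H+V,\mathbb S')$ has visible measure $\bar\rho$ and

$$
\|V\|\le\frac\pi2e_B,\qquad \|\mathbb S'-\mathbb S\|\le e_S+e_R .
\tag{3.1}
$$

*Proof.* Set

$$
\Gamma=\begin{pmatrix}0&-C^*\\C&0\end{pmatrix},\qquad
\psi(t)=\binom{S\cos t}{\bar S\sin t}.
$$

Then $\Gamma^*=-\Gamma$ and

$$
[\mathbb H,\Gamma]=-\begin{pmatrix}0&E_B^*\\E_B&0\end{pmatrix},\qquad
\psi'-\Gamma\psi=\binom{E_R^*\sin t}{E_S\cos t}.
$$

Let $U=e^{\pi\Gamma/2}$, $V=U^*\mathbb HU-\mathbb H$ and $\mathbb S'=U^*\binom0{\bar S}$. Unitary equivalence gives the visible measure. Integrating the derivatives of $e^{-t\Gamma}\mathbb He^{t\Gamma}$ and $e^{-t\Gamma}\psi(t)$ over $[0,\pi/2]$ gives (3.1). ∎

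The pair $(\mathbb H,\mathbb S)$ has visible measure $\rho$. Neither the norm of $C$ nor an inverse of $C$ appears in the bounds.

### 3.2 The critical residue without a gap

Place the critical point at $s=0$. Fix a unit source direction $j$ and write $\rho,\bar\rho$ for the scalar measures $j^*\rho j$ and $j^*\bar\rho j$. Estimates for all directions control the Hermitian residue matrix. Put

$$
Z=\rho(\{0\}),\qquad \chi_\delta(s)=\frac{\delta^2}{s^2+\delta^2},\qquad
a(\delta)=\int_{s\ne0}\chi_\delta\,d\rho .
$$

The profile $a(\delta)$ measures the noncritical weight that resolution $\delta$ cannot separate from the atom. It tends to zero with $\delta$.

**Theorem 3.2 (Residue comparison without isolation).** Let $C$ be any bounded comparison map and put $e=e_S+e_R$. For every $\delta>0$ with $\delta\ge6e_B$,

$$
\big|\bar\rho([-\delta,\delta])-Z\big|\le40\,\beta(\delta),\qquad
\beta(\delta)=a(\delta)+Z\frac{e_B^2}{\delta^2}+e\sqrt Z+e^2 .
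\tag{3.2}
$$

*Proof.* Use Proposition 3.1 and put $v=\pi e_B/2$. The triangle inequality gives

$$
\tfrac12\mathbb H^2-v^2\le(\mathbb H+V)^2\le2\mathbb H^2+2v^2 .
$$

Let $\delta\ge3e_B$, so that $x=v^2/\delta^2\le\frac12$. Add $\delta^2$ and invert. The number $Y_0=\langle\chi_\delta(\mathbb H+V)\mathbb Sj,\mathbb Sj\rangle$ then satisfies

$$
Z(1-2x)\le Y_0\le Z(1+2x)+2a(\delta).
$$

Put $Y(\delta)=\int\chi_\delta\,d\bar\rho$. The source estimate in (3.1) gives $|\sqrt{Y(\delta)}-\sqrt{Y_0}|\le e$. Since $Y_0\le2Z+2a(\delta)$,

$$
|Y(\delta)-Y_0|\le2e\sqrt{Y_0}+e^2\le3e\sqrt Z+a(\delta)+3e^2 .
$$

Hence $|Y(\delta)-Z|\le5\beta(\delta)$ for $\delta\ge3e_B$.

It remains to sharpen the window. We have $\chi_{\delta/2}\le\frac25\chi_\delta$ for $|s|\ge\delta$ and $1-\chi_{2\delta}\le\frac25(1-\chi_\delta)$ for $|s|\le\delta$. Together with $\chi_{\delta/2}\le\chi_\delta\le\chi_{2\delta}$ this gives

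$$
\tfrac53\chi_{\delta/2}-\tfrac23\chi_\delta\le1_{[-\delta,\delta]}\le\tfrac53\chi_{2\delta}-\tfrac23\chi_\delta .
$$

Integrate against $\bar\rho$. Both $\beta(\delta/2)$ and $\beta(2\delta)$ are at most $4\beta(\delta)$. The error is therefore at most $5(\frac{20}3+\frac23)\beta(\delta)\le40\beta(\delta)$. ∎

The coarse pole may split or dissolve into a continuum, and (3.2) controls its total weight in either case. It also controls the displacement. If $Z>0$ and $\|\mathcal E(C)\|\le\epsilon$ with $\epsilon$ small, the choice $\delta=10\epsilon$ places coarse weight at least $Z/2$ within $10\epsilon$ of the critical point.

Suppose now that $Z>0$ and $a\not\equiv0$. The function $\delta^2a(\delta)$ increases continuously from zero to infinity. Define $\delta_\epsilon$ and $A(\epsilon)$ by

$$
\delta_\epsilon^2\,a(\delta_\epsilon)=Z\epsilon^2,\qquad A(\epsilon)=a(\delta_\epsilon).
\tag{3.3}
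$$

**Theorem 3.3 (Optimal threshold law).** Let $\epsilon>0$ be so small that $A(\epsilon)\le Z/36$.

(i) Every coarse system with $\|\mathcal E(C)\|\le\epsilon$ for some $C$ satisfies

$$
\big|\bar\rho([-\delta_\epsilon,\delta_\epsilon])-Z\big|\le80A(\epsilon)+80\epsilon\sqrt Z+160\epsilon^2 .
$$

The right side is $O(A(\epsilon))$ as $\epsilon\to0$.

(ii) For one channel there is a coarse system with $e_B\le\epsilon$ and no other defect whose critical atom is exactly $Z+A(\epsilon)$. Its measure off zero is bounded by $\rho$.

*Proof.* Write $\delta=\delta_\epsilon$, $A=A(\epsilon)$ and $\chi=\chi_\delta$. We have $\delta/\epsilon=\sqrt{Z/A}\ge6$, so Theorem 3.2 gives the inequality in (i). For $\delta\le1$ we have $a(\delta)\ge a(1)\delta^2$. Hence $A^2\ge a(1)Z\epsilon^2$, which proves the order statement.

For (ii) restrict the full system to the cyclic subspace of its source. It becomes multiplication by $s$ on $L^2(\rho)$ with source $1$. Let the coarse system be the same construction for the measure $\bar\rho$ that has mass $Z+A$ at zero and equals $(1-\chi)\rho$ elsewhere. Take $\bar D=D$ and define

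$$
(Cf)(s)=f(s)\quad(s\ne0),\qquad (Cf)(0)=\frac1{Z+A}\int\chi f\,d\rho .
$$

Then $C1=1$ and $\int Cf\,d\bar\rho=\int f\,d\rho$, so $E_S=E_R=0$. The function $E_Bf$ vanishes off zero and equals $(Z+A)^{-1}\int s\chi f\,d\rho$ at zero. Cauchy–Schwarz gives

$$
e_B^2\le\frac1{Z+A}\int s^2\chi^2\,d\rho\le\frac{\delta^2A}{Z}=\epsilon^2 .\qquad∎
$$

The system in (ii) is also an exact reduction of itself. Two full systems with the same bound on their noncritical weight thus share one coarse model. Any estimate computed from that model misses one of their residues by at least $A(\epsilon)/2$.

## 4 Extremal examples and threshold rates

### 4.1 One mode with many weak partners

We prove Theorem 2.2(ii) using the comparison $\kappa$ of Appendix A.2. The example couples one mode weakly to modes spread over $E$. A single frequency detects few of these couplings, whereas a comparison map must account for all of them.

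Put $\theta=h/4$ and $n=N_E(\theta)\ge N_E(h)$. If $n<16$, take two copies of a system with spectrum in $E$ and change one direct term by $h$. Then $\eta=\epsilon_*=h$, which suffices.

Let $n\ge16$. Greedy covering from the left gives a set $X\subset E$ of $n$ points at mutual distance at least $\theta$. Fix $t_0\in X$. Let $F$ be the union of the closed intervals of length $\theta$ centred on $X$, and define

$$
\Sigma(\zeta)=\theta\tanh\Big(\frac14\int_F\frac{dt}{t-\zeta}\Big),\qquad
m_\mu(\zeta)=\frac1{t_0-\zeta-\Sigma(\zeta)} .
$$

For $\operatorname{Im}\zeta>0$ the argument of $\tanh$ has imaginary part in $(0,\pi/4)$. Hence $\operatorname{Im}\Sigma>0$ and $|\Sigma|\le\theta$. At infinity $\Sigma=-n\theta^2/(4\zeta)+O(\zeta^{-2})$. Thus $m_\mu$ is the Stieltjes transform of a probability measure $\mu$ with

$$
\int(s-t_0)^2d\mu=\frac{n\theta^2}4 .
$$

Since $\Sigma$ is real and analytic on $\mathbb R\setminus F$, the support of $\mu$ lies in $F\cup[t_0-\theta,t_0+\theta]$. The map $m\mapsto-1/m$ is a hyperbolic isometry, so (A.9) gives $\kappa(\mu,\delta_{t_0})\le\sup|\Sigma|\le\theta$.

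Move each point of the support to a nearest point of $X$ and call the image measure $\rho$. Lemma A.1 gives $\kappa(\rho,\delta_{t_0})\le4\theta=h$. Let $H$ be multiplication by $s$ on $L^2(\rho)$ with $S=1$. Take $\bar H=t_0$, $\bar S=1$ and equal direct terms. Then $\eta\le\kappa(\rho,\delta_{t_0})\le h$, while Minkowski's inequality gives

$$
\|(H-t_0)S\|\ge\theta\Big(\frac{\sqrt n}2-1\Big)\ge\frac{\theta\sqrt n}4 .
$$

Every comparison map satisfies $(H-t_0)S=E_B^*\bar S-(H-t_0)E_R^*$. The right side has norm at most $3\|\mathcal E(C)\|$. Therefore $\epsilon_*\ge h\sqrt n/48$. ∎

### 4.2 A nonreciprocal system

Definition (2.4) extends to independent readouts with $K=\mathbf v^*\mathbf v$ and $\bar K=\mathbf u\mathbf u^*$. For $0<\gamma\le1$ take

$$
H=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad S=\binom\gamma0,\qquad R=(1,\ 0),\qquad D=0 .
$$

Both states are reachable from the source. Compare this system with one whose source, readout and direct term vanish. We have $\mathscr C=\gamma/z$ and $K\ge1+\gamma^2|z|^{-4}$, so $\eta\le\sqrt{\gamma/2}$. Yet $\|\bar RC-R\|=1$ for every $C$. No converse holds for general systems, even with two states.

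### 4.3 Power-law continua

Suppose $Z>0$ and $\rho(\{0<|s|\le t\})\asymp t^\alpha$ as $t\to0$. Integration by parts gives the profile, and (3.3) gives the optimal residue error.

| Threshold exponent | $a(\delta)$ | $A(\epsilon)$ |
|---|---|---|
| $0<\alpha<2$ | $\delta^\alpha$ | $\epsilon^{2\alpha/(2+\alpha)}$ |
| $\alpha=2$ | $\delta^2\log(1/\delta)$ | $\epsilon\sqrt{\log(1/\epsilon)}$ |
| $\alpha>2$, or a gap | $\delta^2$ | $\epsilon$ |

The massless composite continuum in [1] has constant density, so $\alpha=1$. An atom added to this continuum below an ultraviolet cutoff has residue error of order $\epsilon^{2/3}$. Taking norms in (2.2) at $z=i\delta$ would give an error term $\epsilon/\delta$ and only the rate $\epsilon^{1/2}$. The gain comes from the quadratic term $e_B^2/\delta^2$ in (3.2).

## 5 Conclusions

For reciprocal systems, a small normalised response error and approximate descent imply each other. The passage from response to descent costs a square root, uniformly in all dimensions. For one channel its exact cost is determined by the covering number of the spectrum.

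An irreversible comparison is equivalent to a small self-adjoint perturbation on an enlarged space. Critical weight therefore survives reduction even at a continuum threshold, with the optimal error given by (3.3).

The absolute constants have not been optimised. For several channels on sparse spectra we have not decided whether the sum in (2.5) can be replaced by its first term.

## A Gluing, transport, and covering proofs

Throughout, $\bar\partial=\frac12(\partial_x+i\partial_y)$ and $dA$ is planar area.

### A.1 Gluing the local defect matrices

*Proof of Theorem 2.1.* Restrict both systems to the cyclic subspaces of their sources. The responses are unchanged. A comparison map between the restrictions extends by zero with the same defect norm. We may therefore assume that the sources are cyclic and both spectra lie in $E$. Let $\iota$ and $\bar\iota$ be the inclusions of $\mathcal X$ in $\mathcal X\oplus\mathcal J$ and of $\mathcal Y$ in $\mathcal Y\oplus\mathcal J$.

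**Local solutions.** For nonreal $w$ put $d=\operatorname{dist}(-w,E)$ and $\vartheta=\min(1,1/d)$. Define

$$
\mathcal L_w=(H+w,\ -S),\qquad \mathcal M_w=\binom{\bar H+w}{-\bar S^*},
$$

$$
\Omega=(\mathcal L\mathcal L^*)^{-1},\quad \bar\Omega=(\mathcal M^*\mathcal M)^{-1},\quad
\mathbf v^+=K^{-1}\mathbf v^*,\quad \mathbf u^+=\mathbf u^*\bar K^{-1}.
$$

We have $\operatorname{Ker}\mathcal L=\operatorname{Ran}\mathbf v$ and $\operatorname{Ran}\mathcal M=\operatorname{Ker}\mathbf u$. Hence

$$
P=\mathbf v\mathbf v^+=I-\mathcal L^*\Omega\mathcal L,\qquad
\bar P=\mathbf u^+\mathbf u=I-\mathcal M\bar\Omega\mathcal M^*
$$

are orthogonal projections. Differentiating $\mathbf v^+\mathbf v=I$ and $\mathbf v^+\mathcal L^*=0$, and likewise for $\mathbf u^+$, gives

$$
\bar\partial\mathbf v^+=-\mathbf v^+\iota\,\Omega\mathcal L,\qquad
\bar\partial\mathbf u^+=-\mathcal M\bar\Omega\,\bar\iota^{\,*}\mathbf u^+ .
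\tag{A.1}
$$

Since $\Omega\le G^*G\le d^{-2}$ and $\|GS\|\le1/d$,

$$
\|P\iota\|\le\vartheta,\qquad \|\mathcal L^*\Omega\xi\|\le\|G\xi\|,\qquad \|\Omega\xi\|\le d^{-1}\|G\xi\| .
\tag{A.2}
$$

The same bounds hold for $\bar P\bar\iota$, $\mathcal M\bar\Omega$ and $\bar\Omega$ with $\bar G$ in place of $G$. The matrix $\Phi=\mathbf u^+\Delta\mathbf v^+$ satisfies $\mathbf u\Phi\mathbf v=\Delta$ and $\|\Phi\|\le\eta\le h$.

Let $|\operatorname{Im}w|\ge h$. By (2.3) and (2.4), each ratio $t=\|\bar K^{1/2}j\|/\|K^{1/2}j\|$ obeys $|t^2-1|\le t$. Thus $\frac12\le t\le2$, and

$$
\|\bar G\bar S\mathbf v^+\|\le2,\qquad \|\mathbf u^+S^*G\|\le2 .
\tag{A.3}
$$

**Separation of the spectra.** We compare $H+ih$ with $\bar H-ih$. Their response difference is

$$
\Delta_h(z)=\bar{\mathscr C}(z-ih)-\mathscr C(z+ih).
$$

For $\pm\operatorname{Im}z\ge0$ set $w=z\pm ih$. With all unmarked functions evaluated at $w$, define

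$$
\Phi_+(z)=\big[\Theta_+\mathbf u^+\Delta+2ih\,\bar\iota\,\bar G\bar S\big]\mathbf v^+,\qquad
\Theta_+=\big((\bar H+z-ih)\bar G\big)\oplus I,
$$

$$
\Phi_-(z)=\mathbf u^+\big[\Delta\mathbf v^+\Theta_-+2ih\,S^*G\iota^*\big],\qquad
\Theta_-=\big(G(H+z+ih)\big)\oplus I .
$$

Each $\Theta_\pm$ is a holomorphic contraction on its half-plane. Hence $\|\Phi_\pm\|\le5h$ by (A.3). We have $\mathbf u(z-ih)\Theta_+=\mathbf u(w)$ and $\Theta_-\mathbf v(z+ih)=\mathbf v(w)$. The resolvent identity then gives

$$
\mathbf u(z-ih)\,\Phi_\pm(z)\,\mathbf v(z+ih)=\Delta_h(z)\qquad(0\le\pm\operatorname{Im}z<h).
\tag{A.4}
$$

Also $\Theta_+\mathcal M_w=\mathcal M_{z-ih}$ and $\mathcal L_w\Theta_-=\mathcal L_{z+ih}$. Equation (A.1) therefore yields

$$
\bar\partial\Phi_\pm=-\mathcal M_{z-ih}\,\mathsf a-\mathsf b\,\mathcal L_{z+ih}.
\tag{A.5}
$$

In the upper half-plane $\mathsf a=\bar\Omega\bar\iota^{\,*}\Phi$ and $\mathsf b=\Phi_+\iota\Omega$. In the lower half-plane $\mathsf a=\bar\Omega\bar\iota^{\,*}\Phi_-$ and $\mathsf b=\Phi\iota\Omega$. Using $\Phi=\bar P\Phi P$, $\Phi_+=\Phi_+P$ and $\Phi_-=\bar P\Phi_-$ in (A.2) gives

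$$
\|\mathsf b\xi\|\le\frac{5h\vartheta}{d}\|G(w)\xi\|,\qquad
\|\mathsf a^*\xi'\|\le\frac{5h\vartheta}{d}\|\bar G(w)\xi'\| .
\tag{A.6}
$$

For $|w|\ge2$ we have $\|\Delta(w)\|\le2h$. The Schwarz lemma at infinity gives $\|\Delta(w)-E_D\|\le ch/|w|$. The maps $\mathbf u^+,\mathbf v^+,\Theta_\pm$ approach their limits at the rate $c/|w|$. Consequently

$$
\|\Phi_\pm(z)-\Phi_\infty\|\le\frac{ch}{|z|}\quad(|z|\ge3),\qquad \Phi_\infty=0\oplus E_D .
$$

The jump $J(x)=\Phi_+(x)-\Phi_-(x)$ on the real axis thus has norm at most $ch\,\vartheta(x+ih)$. By (A.4) it satisfies $\bar P(x-ih)JP(x+ih)=0$. Hence

$$
J=\mathcal M_{x-ih}\,\mathsf a_0+\mathsf b_0\,\mathcal L_{x+ih},\qquad
\mathsf a_0=\bar\Omega\mathcal M^*J,\quad \mathsf b_0=\bar PJ\mathcal L^*\Omega .
$$

Here $\bar P,\bar\Omega,\mathcal M$ are evaluated at $x-ih$ and $\mathcal L,\Omega$ at $x+ih$. By (A.2),

$$
\|\mathsf b_0\xi\|\le ch\vartheta\|G(x+ih)\xi\|,\qquad
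\|\mathsf a_0^*\xi'\|\le ch\vartheta\|\bar G(x-ih)\xi'\| .
\tag{A.7}
$$

**Gluing.** Define

$$
\mathcal F=\Phi_\infty+\frac1{2\pi i}\int_{\mathbb R}(\bar\iota\,\mathsf a_0+\mathsf b_0\iota^*)\,dx
+\frac1\pi\int_{\mathbb C}(\bar\iota\,\mathsf a+\mathsf b\,\iota^*)\,dA .
$$

The integrands are bounded and decay as $|x|^{-2}$ and $|z|^{-3}$, so both integrals converge in norm.

Fix $z_0$ with $0<\operatorname{Im}z_0<h$. Put $\mathbf u_0=\mathbf u(z_0-ih)$, $\mathbf v_0=\mathbf v(z_0+ih)$ and $f_\pm=\mathbf u_0\Phi_\pm\mathbf v_0$. The Cauchy–Pompeiu formula on the two half-planes gives

$$
f_+(z_0)=f(\infty)+\frac1{2\pi i}\int_{\mathbb R}\frac{f_+-f_-}{x-z_0}\,dx-\frac1\pi\int_{\mathbb C}\frac{\bar\partial f_\pm}{z-z_0}\,dA .
$$

The denominators cancel because

$$
\mathbf u_0\mathcal M_{z-ih}=(z-z_0)\mathbf u_0\bar\iota,\qquad
\mathcal L_{z+ih}\mathbf v_0=(z-z_0)\iota^*\mathbf v_0 .
$$

Equations (A.4) and (A.5) now give

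$$
\mathbf u(z_0-ih)\,\mathcal F\,\mathbf v(z_0+ih)=\Delta_h(z_0).
\tag{A.8}
$$

**The norm estimate.** For $r=2^kh$ consider the shell $r\le d(w)<2r$. Each horizontal section has length at most $5rN_E(r)$. On the shell $|s+w|\ge\max(r,|s+\operatorname{Re}w|)$ for $s\in E$. For a unit vector $\xi$ the spectral theorem bounds the integral of $\|G\xi\|^2$ over a section by $4/r$.

By Cauchy–Schwarz the integral of $\|G\xi\|$ over a section is at most $\sqrt{20N_E(r)}$. The shell has height at most $4r$, so the area integral of $d^{-1}\|G\xi\|$ is at most $4\sqrt{20N_E(r)}$. The same bounds hold for $\bar G$. Summing (A.6) and (A.7) over the shells gives

$$
\|\mathcal F\|\le h+ch\sum_{k\ge0}\min\big(1,(2^kh)^{-1}\big)\sqrt{N_E(2^kh)} .
$$

The terms with $2^kh>1$ have a bounded sum. Thus $\|\mathcal F\|$ obeys the bound in (2.5).

**The comparison map.** Let $\mathcal F_{11}$ be the state block of $\mathcal F$ and set

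$$
C=-i\int_0^\infty e^{-2ht}e^{-it\bar H}\mathcal F_{11}e^{itH}\,dt .
$$

Then $CH-\bar HC+2ihC=\mathcal F_{11}$ and $2h\|C\|\le\|\mathcal F\|$. The shifted systems have defect matrix $\mathcal E_h=\mathcal E(C)+2ih\,\bar\iota C\iota^*$. By (2.2) this matrix also satisfies (A.8). Writing $\mathcal F-\mathcal E_h=\begin{pmatrix}0&p\\q&q_0\end{pmatrix}$, we obtain

$$
\bar S^*\bar G(z-ih)p+qG(z+ih)S+q_0=0 .
$$

This identity continues analytically to the complement of the two shifted spectra. Its limit at infinity gives $q_0=0$. The first two terms have disjoint singular sets and vanish at infinity, so each is zero by Liouville's theorem. Cyclicity gives $p=0$ and $q=0$. Hence $\mathcal E_h=\mathcal F$ and $\|\mathcal E(C)\|\le2\|\mathcal F\|$. ∎

### A.2 Hyperbolic comparison of scalar measures

For a nonzero finite positive measure $\mu$ put

$$
m_\mu(\zeta)=\int\frac{d\mu(s)}{s-\zeta},\qquad k_\mu(\zeta)=\int\frac{d\mu(s)}{|s-\zeta|^2}.
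$$

Let $d_{\rm hyp}$ be the hyperbolic distance in the upper half-plane, with line element $|d\zeta|/y$ and $y=\operatorname{Im}\zeta$. Since $k_\mu=\operatorname{Im}m_\mu/y$,

$$
\kappa(\mu,\nu):=\sup_{\zeta\notin\mathbb R}\frac{|m_\nu-m_\mu|}{\sqrt{k_\mu k_\nu}}
=\sup_{y>0}\,2y\sinh\frac{d_{\rm hyp}(m_\mu(\zeta),m_\nu(\zeta))}2 .
\tag{A.9}
$$

**Lemma A.1 (Rounding and composition).** If $\mu'$ is the image of $\mu$ under a map that moves points by at most $r$, then $\kappa(\mu,\mu')\le r$. Every finite chain of measures satisfies $\kappa(\mu_0,\mu_n)\le2\sum_i\kappa(\mu_{i-1},\mu_i)$.

*Proof.* The first claim follows from Cauchy–Schwarz and

$$
\Big|\frac1{s-\zeta}-\frac1{s'-\zeta}\Big|\le\frac r{|s-\zeta||s'-\zeta|}.
$$

For the second let $t$ be the sum, which we may assume positive and finite. The hyperbolic distance $\ell$ between $m_{\mu_0}(\zeta)$ and $m_{\mu_n}(\zeta)$ is at most $t/y$. For $y\ge t$ this gives $2y\sinh(\ell/2)\le2t$. For $y<t$ apply the Schwarz–Pick lemma to both transforms between heights $y$ and $t$. It gives $\ell\le1+2\log(t/y)$, and therefore $2y\sinh(\ell/2)\le2t$. ∎

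### A.3 Transport of spectral weight

**Lemma A.2 (Rotation of finite measures).** Let $\mu,\nu$ have equal positive mass on a set $X\subset\mathbb R$ of $N$ points. Let $T=\operatorname{diag}(s)_{s\in X}$. There is an orthogonal matrix $U$ such that

$$
U\sqrt\mu=\sqrt\nu,\qquad \|TU-UT\|_{\rm HS}\le64\pi\sqrt N\,\kappa(\mu,\nu).
$$

*Proof.* Discard points of zero weight for both measures. For $0<\tau<1$ put $\lambda=(1-\tau)\mu+\tau\nu$ and $\sigma=\nu-\mu$. The arithmetic–geometric mean inequality gives

$$
|m_\sigma|\le\kappa_\tau k_\lambda,\qquad \kappa_\tau=\frac{\kappa(\mu,\nu)}{2\sqrt{\tau(1-\tau)}} .
$$

The functions $p_s=\lambda_s|s-\zeta|^{-2}/k_\lambda$ are smooth on the Riemann sphere, and $p_s(t)=\delta_{st}$ on $X$. Apply the Cauchy–Pompeiu formula at $t$ and sum against $\sigma_t$. The value at infinity drops out because $\sigma$ has mass zero. Computing $\bar\partial p_s$ gives

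$$
\sigma_s=\frac1\pi\int(\bar\partial p_s)\,m_\sigma\,dA=\sum_{t\ne s}\phi_{st},\qquad
\phi_{st}=\frac1\pi\int\frac{p_sp_t\,(t-s)\,m_\sigma}{(s-\zeta^*)(t-\zeta^*)}\,dA .
$$

The integrals converge absolutely. The matrix $\phi$ is real, antisymmetric and continuous in $\tau$. With $R_t=|s-t|$ it satisfies

$$
\frac{R_t|\phi_{st}|}{\sqrt{\lambda_s\lambda_t}}\le
\frac{\kappa_\tau}\pi\sqrt{\lambda_s\lambda_t}\int\frac{R_t^2\,dA}{|s-\zeta|^3|t-\zeta|^3k_\lambda(\zeta)} .
\tag{A.10}
$$

Let $w_{st}$ be the part of the right side from the half-plane nearer to $s$. The whole right side is $w_{st}+w_{ts}$.

Fix $s$ and put

$$
n(r)=\sum_{t\in X}\frac{\lambda_tr^2}{(t-s)^2+r^2}.
$$

This function increases from $\lambda_s$, while $n(r)/r^2$ decreases. With $r=|\zeta-s|$ we have $k_\lambda(\zeta)\ge n(r)/(2r^2)$. On the chosen half-plane $|t-\zeta|\ge\max(R_t/2,r)$. Polar coordinates give

$$
w_{st}\le4\kappa_\tau\sqrt{\lambda_s\lambda_t}\int_0^\infty\frac{R_t^2}{\max(R_t/2,r)^3}\frac{dr}{n(r)}
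\le32\kappa_\tau\frac{\sqrt{\lambda_s\lambda_t}}{R_t}\int_0^{R_t}\frac{dr}{n(r)} .
$$

The last step holds because $1/n$ decreases and the weight has supremum $8/R_t$ and integral $6$.

Two elementary estimates control the sum over $t$:

$$
\sum_{R_t\ge r}\frac{\lambda_t}{R_t^2}\le\frac{2n'(r)}r,\qquad
\frac1r\int_0^r\frac{dr'}{n(r')}\le\int_0^\infty\frac{du}{\max(\lambda_s,u^2n(r))}=\frac2{\sqrt{\lambda_sn(r)}} .
$$

Write the square of an integral as twice its ordered double integral. Then

$$
\sum_{t\ne s}\frac{\lambda_t}{R_t^2}\Big(\int_0^{R_t}\frac{dr}n\Big)^2
\le\frac8{\sqrt{\lambda_s}}\int_0^\infty\frac{n'}{n^{3/2}}\,dr\le\frac{16}{\lambda_s}.
$$

Hence $\sum_tw_{st}^2\le(128\kappa_\tau)^2$ for each $s$.

Set $\Gamma_{st}=\phi_{st}/(2\sqrt{\lambda_s\lambda_t})$ with zero diagonal. This antisymmetric matrix satisfies $\partial_\tau\sqrt\lambda=\Gamma\sqrt\lambda$. By (A.10),

$$
\|[T,\Gamma]\|_{\rm HS}\le128\sqrt N\,\kappa_\tau .
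$$

The orthogonal propagator of $\partial_\tau U=\Gamma U$ transports $\sqrt\lambda$ and obeys $\partial_\tau(U^*TU)=U^*[T,\Gamma]U$. Integrate over $[\tau_0,1-\tau_0]$ and use $\int_0^1\kappa_\tau\,d\tau=\frac\pi2\kappa(\mu,\nu)$. Compactness of the orthogonal group gives the required matrix as $\tau_0\to0$. ∎

### A.4 The upper bound for one channel

*Proof of Theorem 2.2(i).* Put $M=\|S\|^2$ and $\bar M=\|\bar S\|^2$. The limit at infinity gives $|E_D|\le\eta$. Integrating $\Delta$ around $|z|=2$ gives $|\bar M-M|\le4\eta$.

**Equalising the masses.** Add one mode to each system by setting $H'=H\oplus2$ and $S'=(S,\sqrt{2-M})$, and likewise for the coarse system. The new measures $\mu,\nu$ both have mass two, and

$$
m_\nu(\zeta)-m_\mu(\zeta)=\Delta(-\zeta)-E_D-\frac{\bar M-M}{2-\zeta}.
$$

For $|\zeta|\le3$ both $k_\mu$ and $k_\nu$ are at least $|2-\zeta|^{-2}\ge\frac1{25}$. Moreover $K(-\zeta)\le25k_\mu$ and $\bar K(-\zeta)\le25k_\nu$. The three terms are therefore at most $25\eta$, $25\eta$ and $20\eta$ times $\sqrt{k_\mu k_\nu}$.

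On $|\zeta|=3$ the difference is at most $7\eta$, and it vanishes to second order at infinity. For $|\zeta|\ge3$ the maximum principle bounds it by $63\eta|\zeta|^{-2}$. In that region $k_\mu,k_\nu\ge\frac{18}{25}|\zeta|^{-2}$. Altogether $\kappa(\mu,\nu)\le90\eta$.

**Rounding and rotation.** Partition $E\cup\{2\}$ into $N\le N_E(h)+1$ nonempty Borel cells of diameter at most $h$. Choose a point $x$ in each cell $I_x$ and move the weight of the cell there. Lemma A.1 gives $\kappa(\mu',\nu')\le184h$ for the resulting measures. Let $T$ and $U$ be supplied by Lemma A.2.

Let $W$ send the basis vector indexed by $x$ to $1_{I_x}(H')S'/\sqrt{\mu'_x}$, or to zero when $\mu'_x=0$. Different cells give orthogonal spectral subspaces. Hence

$$
\|W\|\le1,\qquad W\sqrt{\mu'}=S',\qquad W^*S'=\sqrt{\mu'},\qquad \|H'W-WT\|\le h .
$$

Define $\bar W$ in the same way and put $C'=\bar WUW^*$. Then $C'S'=\bar S'$ and $C'^*\bar S'=S'$, while

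$$
e':=\|C'H'-\bar H'C'\|\le2h+64\pi\sqrt N\cdot184h .
$$

**Removing the added mode.** Write $C'=\begin{pmatrix}C&f\\g^*&c_0\end{pmatrix}$. The update defect of $C'$ contains the blocks $CH-\bar HC$, $(2-\bar H)f$ and $g^*(H-2)$. Since $\|H\|,\|\bar H\|\le1$, each of $e_B$, $\|f\|$ and $\|g\|$ is at most $e'$. The two source identities give

$$
E_S=\sqrt{2-M}\,f,\qquad E_R^*=-\sqrt{2-\bar M}\,g .
$$

Thus $\|\mathcal E(C)\|\le4e'+\eta\le c\,h\sqrt{N_E(h)}$. ∎
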